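\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TM}{\mathbf{t}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Graphs with Cube-Free 2-Colourings Have\\
Unbounded Nonrepetitive Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph colouring is \emph{nonrepetitive} if the colours along a path never spell a square $ww$, and is \emph{cube-free} if they never spell a cube $www$. We construct graphs that have a cube-free colouring with two colours, yet need arbitrarily many colours in every nonrepetitive colouring. Thus having finite rhythm threshold, in the sense of Alon and Grytczuk (2008), is strictly weaker than having bounded nonrepetitive chromatic number. More generally, for every integer $k\ge 3$ there is a class of graphs in which two colours avoid exponent $k$, while no fixed number of colours avoids any real exponent smaller than $k$.
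\end{abstract}

\section{Introduction}
\label{Introduction}

A word $a_1\dots a_\ell$ has \emph{period} $n\ge1$ if $a_i=a_{i+n}$ whenever $1\le i\le \ell-n$. For a real number $\alpha>1$, the word is an \emph{$\alpha$-repetition} if it has a period $n$ with $\ell\ge\alpha n$. A vertex colouring of a graph $G$ is \emph{$\alpha$-free} if no path of $G$ has a colour sequence that is an $\alpha$-repetition. Let $\pi_\alpha(G)$ be the least number of colours in such a colouring. The $2$-free colourings are called \emph{nonrepetitive}, and $\pi(G):=\pi_2(G)$ is the \emph{nonrepetitive chromatic number}. The $3$-free colourings are called \emph{cube-free}. Note that $\pi_\alpha(G)$ is non-increasing in the \emph{exponent} $\alpha$.

The subject begins with two theorems of Thue~\cite{Thue06,Thue12}: every path $P$ satisfies $\pi_2(P)\le3$ and $\pi_3(P)\le2$. Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{AGHR} carried the problem over to general graphs. Since then, a central aim has been to understand which graph classes admit such a theorem with a bounded number of colours; see the surveys~\cite{Grytczuk,Wood}. The parameter $\pi$ is bounded for graphs of bounded degree~\cite{AGHR} and for graphs of bounded treewidth~\cite{KP}. Dujmovi\'c, Esperet, Joret, Walczak and Wood~\cite{DEJWW} proved that it is bounded for planar graphs, and indeed for every class excluding a topological minor.

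While the planar case was open, Alon and Grytczuk~\cite{AG} proposed a relaxation in which the exponent may be large. They defined the \emph{rhythm threshold} of a class $\GG$ to be the least $c$ such that, for some integer $k$, every $G\in\GG$ satisfies $\pi_k(G)\le c$. Conversely, Ochem and Vaslet~\cite{OV} fixed the number $c$ of colours and studied the \emph{repetition threshold} $\operatorname{RT}(c,\GG)$, the infimum of those $\alpha$ for which every $G\in\GG$ satisfies $\pi_\alpha(G)\le c$; see also~\cite{LOP}. For trees, for example, the repetition threshold is $\frac72$ with two colours, $3$ with three colours, and $\frac32$ with four or more colours~\cite{OV}.

These definitions lead to a basic question. If a bounded number of colours avoids some large exponent on a class of graphs, does a bounded number of colours avoid squares? By~\cite{DEJWW}, the answer is yes for every class that excludes a topological minor. Moreover, the standard way of showing that $\pi$ is unbounded, by counting colour sequences in a short subdivision of a dense graph~\cite{NOW}, works equally well for every exponent. To our knowledge, no class was known to have finite rhythm threshold and unbounded nonrepetitive chromatic number.

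We show that the answer is no, already for cubes and two colours.

\begin{theorem}
\label{Cubes}
For every integer $c$ there is a graph $G$ with $\pi_3(G)=2$ and $\pi(G)>c$.
\end{theorem}

The same separation occurs at every larger integer. Furthermore, the jump from two colours to arbitrarily many happens exactly at that integer, even for graphs of large girth.

\begin{theorem}
\label{Main}
For all integers $k\ge3$ and $c\ge2$ and every real number $\alpha$ with $1<\alpha<k$, there is a graph $G$ of girth at least $c$ with $\pi_k(G)=2$ and $\pi_\alpha(G)>c$.
\end{theorem}

Theorem~\ref{Cubes} is the case $k=3$ and $\alpha=2$. The following consequences are also immediate.

\begin{corollary}
For every integer $k\ge3$, there is no function $f$ such that $\pi_{k-1}(G)\le f(\pi_k(G))$ for all graphs $G$. The class $\GG_k$ of graphs with a $k$-free $2$-colouring has rhythm threshold $2$, and satisfies $\operatorname{RT}(c,\GG_k)=k$ for every $c\ge2$.
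\end{corollary}

So Thue's theorems extend to graphs in infinitely many inequivalent ways. We do not characterise the classes on which any $\pi_k$ is bounded, and we leave two related comparisons open. One is whether $\pi_2$ is bounded by a function of $\pi_\beta$ when $2<\beta<3$. The other is Wood's question~\cite{Wood} of whether the strongly nonrepetitive chromatic number of~\cite{DEJWW} is bounded by a function of $\pi$.

Here is the idea of the proof. Our graphs consist of many levels of nested grids, whose rows and columns are indexed by the group $\ZZ_{k-1}^d$. The $2$-colouring records how a path moves within each grid, but not where it is. This is cheap, because a single group element describes a move at all levels at once. A periodically coloured path is translated by the same group element in each period, so it meets itself after $k-1$ periods. To prevent these $k-1$ periods from occurring, a colouring would have to reveal information about position at every level separately. A counting argument and the density Hales--Jewett theorem show that there is not enough room for this.

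Section~\ref{Tools} collects the tools: lazy walks, the Thue--Morse word, a way of writing edge labels with two colours, and the density Hales--Jewett theorem. Section~\ref{Construction} constructs the graphs and their $2$-colourings. Section~\ref{Lower} proves the lower bound and completes the proof of Theorem~\ref{Main}.

\section{Tools}
\label{Tools}

All graphs are finite and simple, and colourings need not be proper. A \emph{factor} of a word is a sequence of consecutive letters in it.

\subsection{Lazy Walks}

A \emph{lazy walk} is a sequence of vertices in which consecutive terms are equal or adjacent. We use the following lemma of K\"undgen and Pelsmajer, in the form given in~\cite{DEJWW}.

\begin{lemma}[\cite{KP}]
\label{Lazy}
For every path $P$ there is a $4$-colouring $\gamma$ of $P$ with the following property. If $z_1,\dots,z_{2m}$ is a lazy walk in $P$ and $\gamma(z_i)=\gamma(z_{i+m})$ for all $i\le m$, then $z_i=z_{i+m}$ for all $i\le m$.
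\end{lemma}

\subsection{The Thue--Morse Word}

The \emph{Thue--Morse word}
\[
\TM=01101001\,10010110\,10010110\,01101001\dots
\]
is the fixed point starting with $0$ of the substitution $0\mapsto01$, $1\mapsto10$. An \emph{overlap} is a word of length $2n+1$ with period $n$, for some $n\ge1$. We need three classical facts; see~\cite{AS}. First, no factor of $\TM$ is an overlap~\cite{Thue12}. Second, $\TM$ is \emph{uniformly recurrent}: each factor of $\TM$ occurs in every sufficiently long factor of $\TM$. Third, since $\TM$ is not eventually periodic, it has at least $\ell$ distinct factors of each length $\ell$~\cite{MH}.

\begin{lemma}
\label{ManyWords}
For all non-empty factors $a$ and $b$ of $\TM$ there is an integer $g\ge1$ such that, for every integer $\ell\ge1$, there are at least $\ell/g^2$ distinct factors of $\TM$ that begin with $a$, end with $b$, and have one common length between $\ell$ and $\ell+2g$.
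\end{lemma}

\begin{proof}
Choose $g$ so that every factor of length $g$ contains both $a$ and $b$. Each factor $z$ of length $\ell$ has an occurrence in $\TM$ that is preceded by at least $g$ letters. So $z$ extends to a factor $z'zz''$, where $z'$ begins with $a$, the word $z''$ ends with $b$, and $1\le|z'|,|z''|\le g$. At least $\ell/g^2$ of the words $z$ give the same pair $(|z'|,|z''|)$, and their extensions are distinct.
\end{proof}

\subsection{Coded Subdivisions}

Writing information along subdivided edges is a familiar technique in this area; see~\cite{NOW,OV,PZ,Wood}. We need a version that uses two colours, allows edges of different lengths, and loses nothing in the exponent.

A factor of $\TM$ is \emph{admissible} if it begins with $010010$ and ends with $110010$. Both of these words occur in the prefix of $\TM$ displayed above. A \emph{code} is a set $\CC$ of admissible words, none of which is a prefix or a suffix of another. Let $\CC^{\pm}$ consist of the words in $\CC$ and their reversals. The reversal of an admissible word begins with $010011$. Hence no word in $\CC$ is the reversal of a word in $\CC$, and no word in $\CC^\pm$ is a proper prefix of another.

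Let $H$ be a graph with oriented edges. A \emph{$\CC$-subdivision} of $H$ is a $2$-coloured graph obtained as follows. Replace each edge, oriented from $v$ to $w$ say, by one or more $vw$-paths with new interior vertices, and colour each such path from $v$ to $w$ by a word in $\CC$. These paths are called \emph{threads}. The vertices of $H$ are called \emph{branch vertices}; they all receive colour $0$.

\begin{lemma}
\label{Decode}
Let $k\ge3$ be an integer, let $\CC$ be a code, and let $G$ be a $\CC$-subdivision of $H$ whose colouring is not $k$-free. Then for some $m\ge1$ there are a path $v_1,\dots,v_{km}$ in $H$ and threads $Q_1,\dots,Q_{km-1}$, where $Q_i$ is read from $v_i$ to $v_{i+1}$, such that $Q_i$ and $Q_{i+m}$ have the same colour sequence for $1\le i<(k-1)m$.
\end{lemma}

\begin{proof}
We start with three observations about $G$.
\begin{enumerate}
\item[(a)] A path coloured by an overlap has a branch vertex in its interior. Otherwise it would lie in one thread, and $\TM$ would contain an overlap.
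\item[(b)] A path on at most four vertices that starts at a branch vertex is coloured by a prefix of $0100$.
\item[(c)] A path on five vertices is coloured $01010$ if and only if its middle vertex is a branch vertex. One direction follows from (b). The other follows from (a), since $01010$ is an overlap and branch vertices have colour $0$.
\end{enumerate}

By assumption, $G$ has a path $w_1,\dots,w_{kn}$ whose colour sequence has period $n$. If $n=1$, then $w_2$ is a branch vertex by (a), and it has the same colour as $w_1$, contrary to (b). If $n=2$, then one of $w_2,w_3,w_4$ is a branch vertex by (a). Its neighbours have colour $1$, so the colours alternate. The path has at least six vertices, so it contains a vertex of colour $1$ three steps from this branch vertex, again contrary to (b). Thus $n\ge3$.

Applying (a) to $w_2,\dots,w_{2n+2}$ gives a branch vertex $w_j$ with $3\le j\le 2n+1\le kn-2$. By (c), the colour sequence contains $01010$, which does not have period $3$. Thus $n\ge4$. It follows that $j-n\ge3$ or $j+n\le kn-2$, since otherwise $(k-2)n\le3$. By (c) and periodicity, $w_{j-n}$ or $w_{j+n}$ is a branch vertex.

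We have found an index $i$ such that $w_i$ and $w_{i+n}$ are both branch vertices. Move forwards along the path from these two vertices at the same speed, until one of the two walks reaches a branch vertex or the path ends. The two walks read the same colours, and each reads a prefix of a word in $\CC^\pm$. No word in $\CC^\pm$ is a proper prefix of another, so if one walk reaches a branch vertex, then the other does so at the same time. Repeating this argument, both forwards and backwards, shows that for every $i\in\{1,\dots,(k-1)n\}$, the vertex $w_i$ is a branch vertex if and only if $w_{i+n}$ is.

Let $m$ be the number of branch vertices among $w_1,\dots,w_n$. The $km$ branch vertices on the path, and the threads of the path between them, satisfy the lemma.
\end{proof}

\subsection{Dense Sets}

Let $\Sigma$ be a finite set. A \emph{combinatorial line} in $\Sigma^d$ is obtained by choosing a non-empty set $I\subseteq\{1,\dots,d\}$, fixing the coordinates outside $I$, and letting the coordinates in $I$ take a common value that ranges over $\Sigma$. The next result is the density Hales--Jewett theorem of Furstenberg and Katznelson; see~\cite{Polymath} for a combinatorial proof.

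\begin{theorem}[\cite{FK}]
\label{DHJ}
For every non-empty finite set $\Sigma$ and every $\delta>0$ there is an integer $d\ge1$ such that every subset of $\Sigma^d$ of size at least $\delta|\Sigma|^d$ contains a combinatorial line.
\end{theorem}

\begin{corollary}
\label{Cosets}
For every integer $q\ge2$ and every $\delta>0$ there is an integer $d\ge1$ such that the following holds for $\Gamma:=\ZZ_q^d$. For every set $A\subseteq\Gamma^2$ with $|A|\ge\delta|\Gamma|^2$ there are $x,y,\tau\in\Gamma$ such that $\tau$ has order $q$ and $(x+i\tau,\,y+j\tau)\in A$ for all $i,j\in\ZZ_q$.
\end{corollary}

\begin{proof}
Identify $\Gamma^2$ with $\Sigma^d$, where $\Sigma:=\ZZ_q^2$, and apply Theorem~\ref{DHJ}. Let $(x,y)$ be a point of the resulting line, and let $\tau$ be the indicator vector of $I$.
\end{proof}

\section{Graphs with $k$-Free 2-Colourings}
\label{Construction}

Throughout this section, $k\ge3$ and $d,h\ge1$ are integers. Let $q:=k-1$ and $\Gamma:=\ZZ_q^d$.

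\subsection{Nested Grids}

We define graphs $H_0,H_1,\dots$ recursively. Each has $|\Gamma|$ distinct \emph{terminals}, one with each \emph{label} $p\in\Gamma$.

The graph $H_0$ is a star whose centre is terminal $0$ and whose leaves are the other terminals. To construct $H_{j+1}$, take disjoint copies $R_x$ and $C_x$ of $H_j$ for all $x\in\Gamma$, called \emph{rows} and \emph{columns}. For all $x,y\in\Gamma$, identify terminal $y-x$ of $R_x$ with terminal $y-x$ of $C_y$, and call the resulting vertex $[x,y]$. Finally, for each $p\in\Gamma$, add a new vertex adjacent to $[x,x+p]$ for every $x\in\Gamma$. This new vertex is terminal $p$ of $H_{j+1}$. The rows and columns are the \emph{children} of $H_{j+1}$.

Let $H:=H_h$. The \emph{blocks} of $H$ are $H$ itself, its children, their children, and so on. The \emph{kind} of a block is `row' or `column', where $H$ counts as a row. A block has \emph{height} $j$ if it is a copy of $H_j$. Its terminals are then also said to have height $j$. We only ever identify terminals of equal height and equal label, so every vertex of $H$ has a well-defined height and label.

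The edges in blocks of height $0$ are \emph{base edges}, and all other edges are \emph{vertical}. An edge is \emph{owned} by the smallest block containing it. The following properties are immediate from the construction.
\begin{enumerate}
\item[(H1)] A vertical edge joins vertices with equal labels and consecutive heights. Each vertex of height $j<h$ has exactly one neighbour of height $j+1$. In particular, the vertical edges form a forest.
\item[(H2)] For $j\le h$, each vertex of height less than $j$ is a non-terminal vertex of exactly one block of height $j$, and this block contains all edges incident with the vertex.
\item[(H3)] Every edge of a block $B$ that is incident with a terminal of $B$ is owned by $B$.
\end{enumerate}

\subsection{Edge Types}

Orient each vertical edge towards its lower end, and each base edge away from its end with label $0$. Let $\gamma$ be the $4$-colouring of the path $0,1,\dots,h$ given by Lemma~\ref{Lazy}. Consider an edge $e$ owned by a block of kind $\sigma$. If $e$ is a vertical edge from height $j$ to height $j-1$, then its \emph{type} is $(\sigma,\gamma(j),\gamma(j-1))$. If $e$ is a base edge from label $0$ to label $p$, then its type is $(\sigma,p)$. There are at most $32$ vertical types, whatever the values of $k$, $d$ and $h$. There are fewer than $2|\Gamma|$ base types.

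Two steps of a path in $H$ are \emph{alike} if their edges have the same type, and either both follow the orientation or both oppose it. As in~\cite{KP,DEJWW}, the next proof first matches up the heights along a path, and then looks only at the extreme height.

\begin{lemma}
\label{NoPower}
There is no path $v_1,\dots,v_{km}$ in $H$, with $m\ge1$, such that the steps $v_iv_{i+1}$ and $v_{i+m}v_{i+m+1}$ are alike for $1\le i<qm$.
\end{lemma}

\begin{proof}
Suppose that $P$ is such a path. Let $z_i$ be the height of $v_i$. Then $z_1,\dots,z_{km}$ is a lazy walk in the path $0,1,\dots,h$. The type and direction of a step determine the values of $\gamma$ at the heights of both its ends. Since $qm\ge2$, it follows that $\gamma(z_i)=\gamma(z_{i+m})$ for $1\le i\le qm$. Applying Lemma~\ref{Lazy} to each run of $2m$ consecutive terms gives $z_i=z_{i+m}$ for $1\le i\le qm$.

Let $j$ be the largest height on $P$, and let $r\ge1$ be the number of vertices of height $j$ among $v_1,\dots,v_m$. Then $P$ has exactly $kr$ vertices of height $j$; call them $u_1,\dots,u_{kr}$ in order. For $1\le i<kr$, let $S_i$ be the subpath of $P$ from $u_i$ to $u_{i+1}$. For $1\le i<qr$, the subpath $S_{i+r}$ is $S_i$ shifted by $m$ positions, so their corresponding steps are alike.

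If $j=0$, then $S_i$ is a single base edge. If $j\ge1$, then $S_i$ has a non-empty interior consisting of vertices of height less than $j$. In both cases, using (H2), the path $S_i$ lies in one block $B_i$ of height $j$, and $u_i$ and $u_{i+1}$ are distinct terminals of $B_i$. Let $p_i$ be the label of $u_i$. Then $p_i\ne p_{i+1}$, so $S_i$ contains a base edge by (H1). Again by (H1), the type and direction of the first base edge of $S_i$ determine $p_i$, and those of the last base edge determine $p_{i+1}$. By (H3), the type of the first edge of $S_i$ determines the kind of $B_i$. Since $qr\ge2$, we conclude that the sequence $p_1,\dots,p_{kr}$ and the sequence of kinds of $B_1,\dots,B_{kr-1}$ both have period $r$.

In particular, $r\ge2$, because $p_1\ne p_2$. Also $j<h$, because the distinct vertices $u_1$ and $u_{r+1}$ have the same label. By (H2), the path $P$ lies in one block of height $j+1$. So each $B_i$ is a row $R_{x_i}$ or a column $C_{x_i}$ of that block, for some $x_i\in\Gamma$.

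Let $1\le i\le kr-2$. The vertex $u_{i+1}$ lies in both $B_i$ and $B_{i+1}$. A vertex $[x,y]$ has label $y-x$, and the only children containing it are $R_x$ and $C_y$. Therefore
\[
x_{i+1}-x_i=
\begin{cases}
0&\text{if $B_i$ and $B_{i+1}$ are of the same kind,}\\
p_{i+1}&\text{if $B_i$ is a row and $B_{i+1}$ is a column,}\\
-p_{i+1}&\text{if $B_i$ is a column and $B_{i+1}$ is a row.}
\end{cases}
\]
Hence the sequence of differences $x_{i+1}-x_i$ has period $r$. Since $r\ge2$, we have $qr\le kr-2$, and so
\[
x_{qr+1}-x_1=q\,(x_{r+1}-x_1)=0 .
\]
The blocks $B_{qr+1}$ and $B_1$ are also of the same kind, so they are equal. Now $u_{qr+1}$ and $u_1$ are terminals of the same block with the same label. Thus $u_{qr+1}=u_1$, which is impossible since $P$ is a path.
\end{proof}

\subsection{Two Colours}
\label{TheGraph}

By Lemma~\ref{ManyWords}, there are $34$ distinct admissible words with a common length $s$. Reserve two of them, $a$ and $b$, and assign distinct words from the other $32$ to the vertical types. Let $g$ be an integer that satisfies Lemma~\ref{ManyWords} for both pairs $(a,a)$ and $(b,b)$. Note that $s$ and $g$ are absolute constants.

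Let $c\ge2$ and $M\ge1$ be integers, and assume from now on that
\begin{equation}
\label{LargeHeight}
h\ge\max\{2|\Gamma|g^2,\,c\}.
\end{equation}
In particular, $h\ge2g$. By Lemma~\ref{ManyWords} with $\ell=h$, there are $2|\Gamma|$ \emph{short} factors of $\TM$ that begin and end with $a$ and have a common length between $h$ and $2h$. Likewise, there are $2|\Gamma|$ \emph{long} factors of $\TM$ that begin and end with $b$ and have a common length $L$, where
\[
Mh\le L\le(M+1)h .
\]
Assign to each base type its own short word and its own long word.

Let $\CC$ be the set of all assigned words. They are admissible, and the length of each is determined by its first $s$ letters, and also by its last $s$ letters. Hence $\CC$ is a code.

Define $G=G(k,c,M,d,h)$ to be the following $\CC$-subdivision of $H$. Replace each vertical edge by one thread, coloured by the word assigned to its type. Replace each base edge by one \emph{short thread} and $c^L+1$ \emph{long threads}, coloured by the short word and the long word assigned to its type, respectively.

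\begin{lemma}
\label{Upper}
The graph $G$ has girth at least $c$, and $\pi_k(G)=2$.
\end{lemma}

\begin{proof}
By (H1), every cycle of $G$ contains a short or long thread, and so has at least $h\ge c$ vertices.

The colours read along a thread, starting from either end, determine the type of the corresponding edge of $H$ and the direction of travel. So if the colouring of $G$ were not $k$-free, then Lemma~\ref{Decode} would give a path in $H$ that is forbidden by Lemma~\ref{NoPower}. Thus $\pi_k(G)\le2$. One colour is not enough, since a long thread has at least $h\ge2q\ge k$ vertices.
\end{proof}

\section{Smaller Exponents}
\label{Lower}

Let $k$, $c$ and $\alpha$ be as in Theorem~\ref{Main}, and let $q:=k-1$. We choose the remaining parameters in the following order. First put
\[
M:=\left\lceil\frac{8s}{k-\alpha}\right\rceil
\qquad\text{and}\qquad
K:=c^{\,2s+M+3}.
\]
Next let $d$ be given by Corollary~\ref{Cosets} for $q$ and $\delta:=\frac1{10}K^{-20}$. Finally choose $h$ satisfying~\eqref{LargeHeight}. It is essential that $K$ does not depend on $d$ or $h$.

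Let $G:=G(k,c,M,d,h)$, and fix an arbitrary $c$-colouring $\psi$ of $G$. In this section, colours always refer to $\psi$. Each base edge has $c^L+1$ long threads, so two of them have the same colour sequence when read along the orientation. Fix two such threads for each base edge, and call them its \emph{twins}.

The \emph{trace} of a vertical edge is the colour sequence of its thread. The trace of a base edge is the pair consisting of the colour sequence of its short thread and that of its twins. All of these sequences are read along the orientation.

Let $B$ be a block of height $j$, and let $p\in\Gamma\setminus\{0\}$. A \emph{$p$-route} in $B$ is a path in $B$ that starts at terminal $0$, descends along $j$ vertical edges, crosses one base edge, and ascends along $j$ vertical edges to terminal $p$. Its \emph{trace} is the sequence of traces of its edges. Let $W(B,p)$ be the set of traces of $p$-routes in $B$. This set is non-empty, and
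\begin{equation}
\label{FewTraces}
|W(H,p)|\le (c^{s})^{2h}\cdot c^{2h}\cdot c^{(M+1)h}=K^h .
\end{equation}

Let $B'$ be a child of $B$. Every $p$-route in $B'$ extends to a $p$-route in $B$ by adding one vertical edge at each end, and these two edges depend only on $B'$ and $p$. Let $W^+(B',p)$ be the set of traces of these extended routes. Then
\begin{equation}
\label{Extend}
W^+(B',p)\subseteq W(B,p)\qquad\text{and}\qquad|W^+(B',p)|=|W(B',p)| .
\end{equation}
Call the pair $(B',p)$ \emph{thin} if $|W(B',p)|<K^{-5}\,|W(B,p)|$. A pigeonhole argument of entropy-decrement type gives a block in which few pairs are thin.

\begin{lemma}
\label{Stable}
There is a block $B$ of positive height such that, for every child $B'$ of $B$, the pair $(B',p)$ is thin for at most one fifth of the labels $p\in\Gamma\setminus\{0\}$.
\end{lemma}

\begin{proof}
For each block $B$, let $f(B)$ be the average of $\log_K|W(B,p)|$ over $p\in\Gamma\setminus\{0\}$. Then $f(B)\ge0$, and $f(H)\le h$ by~\eqref{FewTraces}. Suppose that every block $B$ of positive height had a child $B'$ with $f(B')<f(B)-1$. Starting from $H$ and passing to such a child $h$ times, we would reach a block on which $f$ is negative. So some block $B$ of positive height satisfies $f(B)-f(B')\le1$ for every child $B'$.

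For each such child, the numbers $\log_K|W(B,p)|-\log_K|W(B',p)|$ are non-negative by~\eqref{Extend}, and their average is at most $1$. Hence at most one fifth of them exceed $5$.
\end{proof}

Inside this block we now find a periodically coloured cycle.

\begin{lemma}
\label{Cycle}
There are an integer $n$ with $L\le n\le L-2+8sh$ and a cycle $Z$ of length $qn$ in $G$, such that $Z$ contains exactly one twin of some base edge, and the colouring of $Z$ is invariant under rotation by $n$ steps.
\end{lemma}

\begin{proof}
Let $B$ be the block from Lemma~\ref{Stable}, with rows $R_x$ and columns $C_x$. To each ordered pair $(x,y)$ of distinct elements of $\Gamma$, with $p:=y-x$, associate the four pairs
\[
(R_x,p),\qquad(C_y,p),\qquad(R_y,-p),\qquad(C_x,-p).
\]
As $(x,y)$ varies, the first and third expressions each run exactly once through all pairs consisting of a row and a non-zero label. The same holds for the second and fourth expressions with columns. By Lemma~\ref{Stable}, for at least one fifth of the choices of $(x,y)$, none of the four associated pairs is thin.

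For each $p\ne0$, choose $\omega_1(p),\omega_2(p)\in W(B,p)$ and $\omega_3(p),\omega_4(p)\in W(B,-p)$ uniformly and independently at random. Let $A$ be the set of pairs $(x,y)$ with $x\ne y$ such that, for $p:=y-x$,
\begin{align*}
\omega_1(p)&\in W^+(R_x,p), & \omega_2(p)&\in W^+(C_y,p),\\
\omega_3(p)&\in W^+(R_y,-p), & \omega_4(p)&\in W^+(C_x,-p).
\end{align*}
If none of the four pairs associated with $(x,y)$ is thin, then by~\eqref{Extend} we have $(x,y)\in A$ with probability at least $K^{-20}$. So we may fix a choice for which
\[
|A|\ge\tfrac15\,|\Gamma|\,(|\Gamma|-1)\,K^{-20}\ge\delta|\Gamma|^2 .
\]

Let $x,y,\tau$ be given by Corollary~\ref{Cosets}. For $i\in\ZZ_q$, put $x_i:=x+i\tau$ and $y_i:=y+i\tau$. These $2q$ elements are distinct, since $\tau$ has order $q$ and no pair in $A$ has equal coordinates. The differences $p:=y_i-x_i$ and $p':=y_i-x_{i+1}$ do not depend on $i$. Since $(x_i,y_i)\in A$ and $(x_{i+1},y_i)\in A$, there are four routes as follows.
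\[
\begin{array}{lll}
\text{route}&\text{ends}&\text{trace of its extension to $B$}\\[2pt]
\hline
\text{a $p$-route in $R_{x_i}$}&{[x_i,x_i]}\text{ and }{[x_i,y_i]}&\omega_1(p)\\
\text{a $p$-route in $C_{y_i}$}&{[x_i,y_i]}\text{ and }{[y_i,y_i]}&\omega_2(p)\\
\text{a $(-p')$-route in $R_{y_i}$}&{[y_i,y_i]}\text{ and }{[y_i,x_{i+1}]}&\omega_3(p')\\
\text{a $(-p')$-route in $C_{x_{i+1}}$}&{[y_i,x_{i+1}]}\text{ and }{[x_{i+1},x_{i+1}]}&\omega_4(p')
\end{array}
\]
Concatenate them, traversing the second and fourth backwards, to obtain a walk $P_i$ from $[x_i,x_i]$ to $[x_{i+1},x_{i+1}]$. The $4q$ routes lie in distinct children of $B$, their interiors contain no terminals of those children, and the $4q$ vertices at which consecutive routes meet are distinct. Therefore $P_0,\dots,P_{q-1}$ together form a cycle in $H$. Corresponding edges of $P_0,\dots,P_{q-1}$ have the same trace and are traversed in the same direction relative to their orientation.

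Lift this cycle to a cycle $Z$ in $G$. In each $P_i$, use a twin for the first base edge, the short threads for the other three base edges, and the unique thread for each vertical edge. The $q$ lifted paths have the same length $n$ and the same colour sequence, so the colouring of $Z$ is invariant under rotation by $n$ steps. Each $P_i$ has at most $8h$ vertical edges. Hence
\[
L\le n\le (L-1)+3(2h-1)+8h(s-1)\le L-2+8sh .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemma~\ref{Upper}, the graph $G$ has girth at least $c$ and $\pi_k(G)=2$. It remains to show that the arbitrary $c$-colouring $\psi$ is not $\alpha$-free.

Let $Z$ and $n$ be as in Lemma~\ref{Cycle}. Let $Q$ be a twin contained in $Z$, let $Q'$ be the other twin of the same base edge, and let $z$ be an end of $Q$. Start at the neighbour of $z$ on $Q$, and follow $Z$ away from $z$ until reaching $z$. Then continue through the $L-2$ interior vertices of $Q'$. The result is a path $P$ on $qn+L-2$ vertices.

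Since $Q$ and $Q'$ are coloured identically, $P$ has the same colour sequence as the walk that continues around $Z$ instead of entering $Q'$. This sequence therefore has period $n$. Since $n\ge L\ge Mh$, its length is
\[
qn+L-2\;\ge\; kn-8sh\;\ge\;\Bigl(k-\frac{8s}{M}\Bigr)n\;\ge\;\alpha n .
\]
Thus $P$ is coloured by an $\alpha$-repetition, and $\pi_\alpha(G)>c$.
\end{proof}

\end{document}
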